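# Assembling Lie algebras over arbitrary fields: a universal bound and an indivisible E₈

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vinogradov proved that every real or complex Lie algebra can be assembled, by repeated sums of compatible brackets, from two elementary algebras called lieons. He conjectured the same over every field of characteristic zero. He also asked about positive characteristic, and whether a universal number of steps suffices. We disprove the conjecture: a generic form of E₈ cannot be broken up at all. We then show that, after adding an abelian direct summand, every Lie algebra over every field can be assembled in at most 14 steps.

## 1. Introduction

Lie algebras and modules are finite-dimensional, except for the auxiliary algebra $\mathfrak W$ in §3. A *bracket* is a Lie algebra structure on a vector space. Two brackets are *compatible* if their sum is a bracket. A *lieon* is the direct sum of an abelian algebra with either the nonabelian 2-dimensional algebra or the 3-dimensional Heisenberg algebra.

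Define the *level* $\ell$ as follows. Lieons and the zero bracket have level 0. A bracket has level at most $d+1$ if it is a sum of pairwise compatible brackets of level at most $d$. Thus $\ell(\mathfrak g)$ is the least number of steps in a complete disassembling in the sense of [V1], and $\ell(\mathfrak g)=\infty$ if none exists. The *stable level* over the ground field $k$ is
$$s(\mathfrak g)=\min_{m\ge0}\ \ell(\mathfrak g\oplus k^m),$$
where $k^m$ is abelian.

**Previous results.** Vinogradov [V1, V2] proved that $\ell(\mathfrak g)<\infty$ when $\mathfrak g$ is solvable, and for all $\mathfrak g$ when $k$ is $\mathbb R$ or is algebraically closed of characteristic zero. He estimated the number of steps by $\dim\mathfrak g+\mathrm{const}$, and by 4 for the classical algebras. He left the following open.

1. Every Lie algebra over a field of characteristic zero has finite level (conjectured in [V1, §§5, 10]).
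2. All central simple Lie algebras of a given type can be assembled from the same elements defined over $\mathbb Z$ (the Conjecture of [V1, §7]).
3. What happens in positive characteristic? [V1, §10]
4. Is the number of steps bounded by a universal constant? [V1, §10]

I know of no later progress on these problems.

**Theorem A.** *Every Lie algebra $\mathfrak g$ over every field satisfies $s(\mathfrak g)\le14$. In characteristic zero, $s(\mathfrak g)\le 11$.*

The abelian summand cannot be omitted.

**Theorem B.** *Let $\operatorname{char}k=0$, and let $\mathfrak g$ be a Lie algebra of type $E_8$ over $k$ whose Rost invariant has order divisible by 15. An example is the versal form over $k=\mathbb C(\mathrm{GL}_{248}/E_8)$. Whenever the bracket of $\mathfrak g$ is a sum of pairwise compatible brackets, one of the summands is isomorphic to $\mathfrak g$. In particular, $\ell(\mathfrak g)=\infty$.*

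This disproves conjecture 1. It also disproves conjecture 2. Indeed, every disassembling of the versal form has an end term isomorphic to that form, whereas a form of $E_8$ proportional to a bracket defined over $\mathbb Z$ is split over $k\supset\mathbb C$.

Over algebraically closed fields no abelian summand is needed.

**Theorem C.** *If $k$ is algebraically closed, of any characteristic, then $\ell(\mathfrak g)<\infty$. If moreover $\operatorname{char}k=0$ and $n=\dim\mathfrak g\ge3$, then $\ell(\mathfrak g)\le\lceil\log_2n\rceil+2$.*

I do not decide whether $\ell$ itself is bounded over $\mathbb C$, or whether it can be infinite in positive characteristic. The constants in Theorem A are not claimed to be optimal, and the abelian summand produced by the proof is large.

**Sources of ideas.** The splittings attached to complementary subalgebras and to cyclic gradings are standard [GS, Pa]. Proposition 4 uses an infinitesimal analogue of the Kaloujnine–Krasner embedding. The family in Lemma 7 comes from the theory of rings attached to binary forms [W]; compare [OS]. The use of orders and of sheaves of Lie algebras in §6 follows work on the classical Yang–Baxter equation [S, A]. Playing the torsion primes of $E_8$ against each other goes back to Tits; see [GG].

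## 2. Elementary splittings

The Jacobi identity is quadratic. Hence $\mu_1,\dots,\mu_r$ are pairwise compatible brackets exactly when $\sum t_i\mu_i$ satisfies the Jacobi identity for indeterminates $t_i$. In that case any two elements of their linear span are compatible brackets.

A nonzero multiple of a bracket is isomorphic to it, and $\ell(\mathfrak g\oplus k^m)$ is nonincreasing in $m$. So the following rules hold for both $\lambda=\ell$ and $\lambda=s$.

* A linear combination $\mu$ of pairwise compatible brackets $\mu_i$ satisfies $\lambda(\mu)\le1+\max\lambda(\mu_i)$.
* $\lambda(\mathfrak a\oplus\mathfrak b)\le\max(\lambda(\mathfrak a),\lambda(\mathfrak b),1)$. To see this, concatenate decompositions of the two summands.

Write $\mathfrak g\simeq\mathfrak a\boxplus\mathfrak b$ if the bracket of $\mathfrak g$ is the sum of two brackets isomorphic to $\mathfrak a$ and $\mathfrak b$. By the first rule, the value of $\lambda$ on **any one** of these three algebras is at most one plus its maximum on the other two.

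We use $\dotplus$ for a direct sum of vector spaces. In $\mathfrak a\ltimes M$, the module $M$ is always an abelian ideal. We write $|\mathfrak n|$ for a Lie algebra $\mathfrak n$ regarded only as a module.

**Lemma 1.** *Let $\mathfrak g=\mathfrak a_1\dotplus\dots\dotplus\mathfrak a_r$, where every $\mathfrak a_i$ and every $\mathfrak a_i+\mathfrak a_j$ is a subalgebra. Then the bracket of $\mathfrak g$ is a sum of pairwise compatible brackets $\mu_i\cong\mathfrak a_i\ltimes(\mathfrak g/\mathfrak a_i)$.*

*Proof.* Define $\mu_i(x,y)=[x,y]$ for $x,y\in\mathfrak a_i$. For $x\in\mathfrak a_i$ and $y\in\mathfrak a_j$ with $j\ne i$, let $\mu_i(x,y)=-\mu_i(y,x)$ be the $\mathfrak a_j$-component of $[x,y]$. Let $\mu_i$ vanish on the remaining pairs of summands. If $T$ acts on $\mathfrak a_i$ by the indeterminate $t_i$, then $T^{-1}[Tx,Ty]=\sum t_i\mu_i(x,y)$. ∎

In particular, if $\mathfrak g=\mathfrak a\dotplus\mathfrak n$ with $\mathfrak a$ a subalgebra and $\mathfrak n$ an ideal, then
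$$\mathfrak g\simeq(\mathfrak a\ltimes|\mathfrak n|)\boxplus(\mathfrak n\oplus k^{\dim\mathfrak a}).\tag{1}$$

Call $\mathfrak g$ *layered* if $\mathfrak g=\mathfrak a_1\dotplus\dots\dotplus\mathfrak a_r$ with abelian subalgebras $\mathfrak a_i$ such that $[\mathfrak a_i,\mathfrak a_j]\subset\mathfrak a_j$ for $i<j$. Much of the next lemma is implicit in [V1].

**Lemma 2.**

(a) *If $\mathfrak g$ is nilpotent of class at most 2, or has an abelian ideal of codimension one, then $\ell(\mathfrak g)\le1$.*

(b) *If $\mathfrak n$ is an ideal of codimension one in $\mathfrak g$, then $\lambda(\mathfrak g)\le1+\max(\lambda(\mathfrak n),1)$ for $\lambda=\ell,s$.*

(c) *If $\mathfrak a$ is abelian, then $\ell(\mathfrak a\ltimes M)\le2$.*

(d) *A layered algebra has level at most 3.*

(e) *For a vector space $P$, both $\mathfrak{gl}(P)$ and $\mathfrak{aff}(P)=\mathfrak{gl}(P)\ltimes P$ have level at most 3.*

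*Proof.* (a) Take a basis adapted to the center, or to the abelian ideal. Each nonzero structure constant by itself defines a lieon. Every linear combination of these lieons satisfies the Jacobi identity, because it has the same form as the original bracket.

(b) Use (1) and (a).

(c) For a basis $a_i$ of $\mathfrak a$, apply Lemma 1 to $ka_1\dotplus\dots\dotplus ka_r\dotplus M$. Then use (a).

(d) Use Lemma 1 and (c).

(e) Let $n=\dim P$. Realize $\mathfrak{aff}(P)$ as the $(n+1)\times(n+1)$ matrices with last row zero. In both algebras the commutator is the sum of the brackets
$$XE_{aa}Y-YE_{aa}X,\qquad 1\le a\le n.$$
They are pairwise compatible because $(X,Y)\mapsto XCY$ is associative for every $C$. For the $a$-th bracket, the matrix units other than $E_{aa}$ span an ideal of codimension one and class at most 2. Apply (a) and (b). ∎

The following lemma removes a module at bounded cost.

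**Lemma 3 (cancellation).** *For every $\mathfrak g$-module $P$,*
$$s(\mathfrak g)\le3+\max\big(s(\mathfrak g\ltimes P),3\big).$$

*Proof.* The graph of a homomorphism $\phi:\mathfrak a\to\mathfrak k$ is a subalgebra of $\mathfrak a\oplus\mathfrak k$ complementary to the ideal $\mathfrak k$. So (1) gives
$$\mathfrak a\oplus\mathfrak k\simeq(\mathfrak a\ltimes|\mathfrak k|)\boxplus(\mathfrak k\oplus\text{abelian}),$$
where $\mathfrak a$ acts through $\operatorname{ad}\circ\phi$. Apply this to the natural maps $\mathfrak g\ltimes P\to\mathfrak g\to\mathfrak{gl}(P)$ and $\mathfrak g\to\mathfrak{aff}(P)$, and to the zero map $\mathfrak g\to\mathfrak{aff}(P)$. With $\mathfrak q=\mathfrak g\ltimes(P\oplus\operatorname{End}P)$ we obtain
$$\begin{aligned}
(\mathfrak g\ltimes P)\oplus\mathfrak{gl}(P)&\simeq\mathfrak q\boxplus(\mathfrak{gl}(P)\oplus\text{abelian}),\\
\mathfrak g\oplus\mathfrak{aff}(P)&\simeq\mathfrak q\boxplus(\mathfrak{aff}(P)\oplus\text{abelian}),\\
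\mathfrak g\oplus\mathfrak{aff}(P)&\simeq(\mathfrak g\oplus\text{abelian})\boxplus(\mathfrak{aff}(P)\oplus\text{abelian}).
\end{aligned}$$
Put $d=\max(s(\mathfrak g\ltimes P),3)$. By Lemma 2(e), the three lines give in turn $s(\mathfrak q)\le d+1$, then $s(\mathfrak g\oplus\mathfrak{aff}(P))\le d+2$, and then $s(\mathfrak g)\le d+3$. ∎

## 3. Nilpotent algebras and positive characteristic

The plan is to find an easily assembled algebra $\mathfrak H=\mathfrak g\dotplus\mathfrak B$, with $\mathfrak g$ and $\mathfrak B$ subalgebras. Lemma 1 then gives
$$\mathfrak H\simeq(\mathfrak g\ltimes\mathfrak H/\mathfrak g)\boxplus(\mathfrak B\ltimes\mathfrak H/\mathfrak B),\tag{2}$$
and Lemma 3 removes the module $\mathfrak H/\mathfrak g$. We build $\mathfrak H$ from vector fields.

Let $\mathfrak g$ act by derivations on a commutative unital algebra $A$. Let $\varepsilon:A\to k$ be a unital homomorphism with kernel $\mathfrak m$. The action Lie algebroid $\mathfrak W=A\otimes\mathfrak g$ is a Lie algebra acting on $A$ by derivations. Its bracket extends that of $\mathfrak g$ by the rule
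$$[fu,gw]=fg[u,w]+f\,u(g)\,w-g\,w(f)\,u\qquad(f,g\in A).$$
We have $\mathfrak W=\mathfrak g\dotplus\mathfrak m\mathfrak W$, and both summands are subalgebras.

Let $e_1,\dots,e_n$ be a basis of $\mathfrak g$. Suppose that $y_1,\dots,y_n\in\mathfrak m$ and that the matrix $c_{ij}=e_i(y_j)$ is invertible over $A$. Then the elements $D_i=\sum_j(c^{-1})_{ij}e_j$ form an $A$-basis of $\mathfrak W$ with $D_i(y_j)=\delta_{ij}$. The commutator $[D_i,D_j]$ kills all the $y_l$, so it is zero. Therefore
$$[fD_i,gD_j]=fD_i(g)D_j-gD_j(f)D_i.\tag{3}$$

We use Hochschild's form of the Ado–Iwasawa theorem [H]: over any field, $\mathfrak g$ has a faithful representation in which every ad-nilpotent element acts nilpotently. For $\mathfrak g\subset\mathfrak{gl}_r$ and a matrix $X=(x_{ab})$ of coordinate functions, we let $\xi\in\mathfrak g$ act by the derivation with $\xi(X)=X\xi$, and we put $\varepsilon(X)=1$.

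**Proposition 4.** *If $\mathfrak g$ is nilpotent, then $s(\mathfrak g)\le7$.*

*Proof.* By [H] and Engel's theorem, we may assume that $\mathfrak g$ consists of strictly upper triangular matrices. Let $X$ be the generic upper unitriangular matrix, and let $A=k[x_{ab}:a<b]$. Give $x_{ab}$ weight $b-a$. Let $A_d$ be the finite-dimensional space of polynomials of weight at most $d$. Thus $A_0=k$, and $A_d=0$ for $d<0$.

Let $\mathfrak g^w$ consist of the elements of $\mathfrak g$ supported on the entries with $b-a\ge w$. Then $\mathfrak g^wA_d\subset A_{d-w}$. Choose a basis $e_i$ and integers $1\le w_1\le\dots\le w_n$ such that each $\mathfrak g^w$ is spanned by the $e_i$ with $w_i\ge w$.

The dual form $e_j^*$ vanishes on $\mathfrak g^{w_j+1}$. It therefore extends to a linear form $\varphi_j$ on strictly upper triangular matrices that involves only entries with $b-a\le w_j$. Put $y_j=\varphi_j(X-1)\in A_{w_j}$. Then
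$$c_{ij}\in A_{w_j-w_i},\qquad\varepsilon(c_{ij})=\delta_{ij}.$$
So $c$ is unitriangular, and $(c^{-1})_{ij}\in A_{w_j-w_i}$. It follows that $D_iA_d\subset A_{d-w_i}$.

Put $\mathfrak a_j=A_{w_j-1}D_j$. For $i\le j$, the derivation $D_j$ kills $A_{w_i-1}$. By (3), each $\mathfrak a_j$ is abelian and $[\mathfrak a_i,\mathfrak a_j]\subset\mathfrak a_j$ for $i<j$. Thus $\mathfrak H=\sum\mathfrak a_j$ is a finite-dimensional layered algebra.

It contains each $e_i=\sum_jc_{ij}D_j$. Hence $\mathfrak H=\mathfrak g\dotplus\mathfrak B$, where
$$\mathfrak B=\mathfrak H\cap\mathfrak m\mathfrak W=\sum_j(\mathfrak m\cap A_{w_j-1})D_j.$$
The algebra $\mathfrak B\ltimes\mathfrak H/\mathfrak B$ is also layered, with the module as its last layer. By (2) and Lemma 2(d), $\ell(\mathfrak g\ltimes\mathfrak H/\mathfrak g)\le4$. Lemma 3 finishes the proof. ∎

**Proposition 5.** *If $\operatorname{char}k=p>0$, then $s(\mathfrak g)\le14$ for every $\mathfrak g$.*

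*Proof.* Embed $\mathfrak g$ in $\mathfrak{gl}_r$. Derivations kill $p$-th powers, so $\mathfrak g$ acts on the finite-dimensional local algebra
$$A=k[x_{ab}]\big/\big((x_{ab}-\delta_{ab})^p\big).$$
Extend $e_j^*$ to a linear form $\varphi_j$ on $\mathfrak{gl}_r$, and put $y_j=\varphi_j(X-1)$. Then $c\equiv1\pmod{\mathfrak m}$, so $c$ is invertible. Set
$$\mathfrak H=\mathfrak W,\qquad\mathfrak b_i=\mathfrak mD_i,\qquad\mathfrak B=\mathfrak m\mathfrak W=\sum\mathfrak b_i,\qquad\mathfrak C=\mathfrak B\ltimes\mathfrak H/\mathfrak B.$$

We first show that $s(\mathfrak C)\le9$. By (3), Lemma 1 applies to $\mathfrak C=\mathfrak b_1\dotplus\dots\dotplus\mathfrak b_n\dotplus\mathfrak H/\mathfrak B$. The last summand is an abelian ideal and contributes the zero bracket. So it suffices to prove
$$s(\mathfrak b_i\ltimes\mathfrak C/\mathfrak b_i)\le8.\tag{4}$$

Fix $i$, write $D=D_i$, and put $\mathfrak n=\{fD: f\in\mathfrak m,\ Df\in\mathfrak m\}$. This subspace has codimension one in $\mathfrak b_i$, because $Dy_i=1$. It contains $[\mathfrak b_i,\mathfrak b_i]$, because
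$$D(fDg-gDf)=fD^2g-gD^2f\in\mathfrak m\qquad(f,g\in\mathfrak m).$$

Let $\partial=fD\in\mathfrak n$. Then $\partial A\subset\mathfrak m$, and $\partial^2g=f(Df)(Dg)+f^2D^2g\in\mathfrak m^2$ for all $g\in A$. By the Leibniz rule, $\partial$ preserves the finite $\mathfrak m$-adic filtration and is nilpotent on each $\mathfrak m^j/\mathfrak m^{j+1}$. Multiplication by $Df$ is zero on these quotients. So both $\partial$ and $\partial-Df$ are nilpotent operators on $A$.

By (3), $\operatorname{ad}(fD)$ acts on $AD\cong A$ as $\partial-Df$, and on $\mathfrak H/AD\cong A^{n-1}$ componentwise as $\partial$. Hence it is nilpotent on $\mathfrak H$, and therefore on $\mathfrak b_i$, $\mathfrak B/\mathfrak b_i$ and $\mathfrak H/\mathfrak B$. By Engel's theorem, $\mathfrak n\ltimes\mathfrak C/\mathfrak b_i$ is a nilpotent ideal of codimension one in $\mathfrak b_i\ltimes\mathfrak C/\mathfrak b_i$. Proposition 4 and Lemma 2(b) give (4).

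The abelian subalgebra $\mathfrak d=\sum kD_i$ is another complement to $\mathfrak B$ in $\mathfrak H$. So $\mathfrak H\simeq(\mathfrak d\ltimes\mathfrak H/\mathfrak d)\boxplus\mathfrak C$, and $s(\mathfrak H)\le10$ by Lemma 2(c). Now (2) gives $s(\mathfrak g\ltimes\mathfrak H/\mathfrak g)\le11$, and Lemma 3 gives $s(\mathfrak g)\le14$. ∎

## 4. Characteristic zero

A Cartan subalgebra is *split* if the adjoint operators of its elements have all their eigenvalues in the ground field. Every Lie algebra in characteristic zero has a split Cartan subalgebra after a finite extension of scalars.

**Lemma 6.** *Let $\mathfrak g$ be a Lie algebra in characteristic zero with a split Cartan subalgebra $\mathfrak h$. Then*
$$\mathfrak g\simeq\mathfrak n_1\boxplus\mathfrak r,\qquad\mathfrak r\simeq\mathfrak n_2\boxplus(\mathfrak a\ltimes M),$$
*with $\mathfrak n_1,\mathfrak n_2$ nilpotent and $\mathfrak a$ abelian.*

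*Proof.* The generalized weight spaces of $\mathfrak h$ grade $\mathfrak g$. The weights are linear forms vanishing on $[\mathfrak h,\mathfrak h]$, and the zero weight space is $\mathfrak h$. Order the torsion-free group generated by the weights. This gives $\mathfrak g=\mathfrak n_-\dotplus\mathfrak b$ with $\mathfrak b=\mathfrak h\dotplus\mathfrak n_+$.

Lemma 1 gives the first relation, with $\mathfrak n_1=\mathfrak n_-\ltimes\mathfrak g/\mathfrak n_-$ and $\mathfrak r=\mathfrak b\ltimes\mathfrak g/\mathfrak b$. The algebra $\mathfrak n_1$ is nilpotent because $\mathfrak n_-$ strictly lowers weights. Similarly, $\mathfrak u=\mathfrak n_+\ltimes\mathfrak g/\mathfrak b$ is a nilpotent ideal of $\mathfrak r=\mathfrak h\dotplus\mathfrak u$.

For $h\in\mathfrak h$, let $\sigma(h)$ act by $\alpha(h)$ on the part of $\mathfrak u$ of weight $\alpha$. These operators are derivations of $\mathfrak u$. They commute with one another and with $\operatorname{ad}\mathfrak h$, and $\sigma([\mathfrak h,\mathfrak h])=0$. Hence $h\mapsto\operatorname{ad}h-\sigma(h)$ is an action of $\mathfrak h$ on $\mathfrak u$ by nilpotent derivations.

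Let $\mathfrak n_2$ be the resulting semidirect product of the Lie algebras $\mathfrak h$ and $\mathfrak u$. Its elements act nilpotently on $\mathfrak n_2/\mathfrak u$ and on the lower central quotients of $\mathfrak u$, so it is nilpotent. The difference of the brackets of $\mathfrak r$ and $\mathfrak n_2$ is $\mathfrak a\ltimes|\mathfrak u|$, where $\mathfrak a$ is the space $\mathfrak h$ with zero bracket, acting by $\sigma$. ∎

To descend from a splitting field we use an affine family of commutative algebras. For a monic $f\in k[z]$ of degree $d$, let
$$A_f=zk[z]\big/zf\,k[z].$$
This is a $d$-dimensional commutative associative algebra, possibly without unit.

**Lemma 7.** *In suitable bases, the structure constants of $A_f$ are affine functions of the coefficients of $f$.*

*Proof.* Write $f=\sum a_iz^{d-i}$, with $a_0=1$ and $a_i=0$ for $i>d$. Put $\zeta_0=0$ and $\zeta_{i+1}=z(\zeta_i+a_i)$. Then $\zeta_1,\dots,\zeta_d$ form a basis of $A_f$. For $i>d$, the element $\zeta_i=z^{i-d}f$ is zero in $A_f$. Expanding $z(\zeta_i+a_i)(\zeta_j+a_j)$ in two ways gives
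$$\zeta_{i+1}\zeta_j=\zeta_i\zeta_{j+1}+a_i\zeta_{j+1}-a_j\zeta_{i+1}.$$
The claim follows by induction on $i$. ∎

**Proof of Theorem A.** By Proposition 5 we may assume $\operatorname{char}k=0$. Choose an extension $K/k$ of finite degree $d$ such that $\mathfrak g\otimes K$ has a split Cartan subalgebra. Apply Lemma 6 over $K$, and regard all the resulting algebras as Lie algebras over $k$. Proposition 4 and Lemma 2(c) show that $s(\mathfrak g\otimes K)\le9$ over $k$.

By Lemma 7, the Lie algebras $\mathfrak g\otimes A_f$ define brackets $\mu_f$ on $\mathfrak g\otimes k^d$ that depend affinely on $f$. They are pairwise compatible, since $\mu_f+\mu_g=2\mu_{(f+g)/2}$.

Let $f_\theta$ be the minimal polynomial of a nonzero primitive element $\theta$ of $K/k$. Then $f_\theta(0)\ne0$, so $A_{f_\theta}\cong K$ and $s(\mu_{f_\theta})\le9$.

The $f_\theta$ affinely span all monic polynomials of degree $d$. Indeed, such elements $\theta$ are Zariski dense in $K\otimes\bar k\cong\bar k^d$, and every monic polynomial of degree $d$ is the characteristic polynomial of an element of $\bar k^d$. So an affine function vanishing on all $f_\theta$ vanishes identically. It follows that $s(\mu_f)\le10$ for every monic $f$ of degree $d$.

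Take $f=z^{d-1}(z-1)$. Then $A_f\cong k\times zk[z]/(z^d)$, so $\mu_f\cong\mathfrak g\oplus\mathfrak n$ with $\mathfrak n$ nilpotent. Finally,
$$\mathfrak g\oplus\mathfrak n\simeq(\mathfrak g\oplus\text{abelian})\boxplus(\mathfrak n\oplus\text{abelian}),$$
and Proposition 4 gives $s(\mathfrak g)\le11$. ∎

## 5. Proof of Theorem C

**Nilpotent algebras.** Over any field, a nilpotent algebra of class at most $2^r$, with $r\ge1$, has level at most $r$. The case $r=1$ is Lemma 2(a).

For the induction step, let $\mathfrak g$ have class at most $2c$. The $(c+1)$-st term $\mathfrak a$ of its lower central series is an abelian ideal. A linear section of $\mathfrak g\to\mathfrak g/\mathfrak a$ writes the bracket as the bracket of $(\mathfrak g/\mathfrak a)\ltimes\mathfrak a$ plus an extension cocycle $\Lambda^2(\mathfrak g/\mathfrak a)\to\mathfrak a$. The first summand has class at most $c$. The second is a bracket of class at most 2. This proves the claim.

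**Characteristic zero.** The algebras $\mathfrak n_1,\mathfrak n_2$ of Lemma 6 have class at most $n$. With Lemma 2(c), this gives $\ell(\mathfrak g)\le2+\max(\lceil\log_2n\rceil,2)$, which is the stated bound.

**Characteristic $p$.** We prove by induction on $\dim\mathfrak g$ that $\mathfrak G=\mathfrak g\ltimes M$ has finite level for every $M$. This is clear for $\mathfrak g=0$. If $\mathfrak g\ne0$ is nilpotent, it has an ideal of codimension one, and Lemma 2(b) applies.

Otherwise, by Engel's theorem, some $\operatorname{ad}x$ has a nonzero eigenvalue on $\mathfrak g$. Choose an additive map $k\to\mathbb F_p$ that is nonzero on this eigenvalue. Grouping the generalized eigenspaces of $x$ accordingly gives a $\mathbb Z/p$-grading $\mathfrak G_i=\mathfrak g_i\dotplus M_i$, for $0\le i<p$, with $\mathfrak g_0\ne\mathfrak g$.

Write the bracket as $\mu'+\mu''$, where $\mu'$ collects the products $\mathfrak G_i\times\mathfrak G_j$ with $i+j<p$. Rescaling $\mathfrak G_i$ by $t^i$ turns the bracket into $\mu'+t^p\mu''$. So $\mu'$ and $\mu''$ are compatible brackets.

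The bracket $\mu''$ is positively graded, with $\mathfrak G_i$ in degree $p-i$, so it is nilpotent. For $\mu'$, the subspace $\sum_{i>0}\mathfrak g_i+M$ is a nilpotent ideal complementary to the subalgebra $\mathfrak g_0$. Now (1), the nilpotent case and the induction hypothesis complete the proof. ∎

## 6. Proof of Theorem B

All fields in this section have characteristic zero. A pencil of compatible brackets is a bundle of Lie algebras on $\mathbb P^1$. For type $E_8$, its Killing discriminant has degree $2\cdot248=496$. We show that this degree is too small to allow the generic fibre any bad reduction.

### 6.1. Results used

Write $H^3(F)=H^3(F,\mathbb Q/\mathbb Z(2))$.

**(F1) The Rost invariant** [GMS]. A Lie algebra $\mathfrak g$ of type $E_8$ over $F$ has an invariant $r(\mathfrak g)\in H^3(F)$. It commutes with extension of scalars and vanishes for split $\mathfrak g$. For the versal form it has order 60. We write $r_q$ for its $q$-primary component.

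**(F2) Residues** [GMS, Part I].

* The kernel of restriction to a finite extension is killed by the degree.
* The map $H^3(F)\to H^3(F((\pi)))$ is injective, and the residue vanishes on its image.
* Passing to $F((\pi^{1/m}))$ multiplies residues by $m$.
* A class in $H^3(k(t))$ comes from $H^3(k)$ if its residues vanish at all closed points of $\mathbb P^1_k$, with the possible exception of one rational point.

**(F3) Splitting fields** [T1, T2]. An absolutely simple algebra of type $A_n$ with $5\nmid n+1$, or of type $B_n,C_n,D_n,E_6$ or $E_7$, splits over an extension of degree prime to 5. One of type $A_4$ splits over an extension of degree prime to 3. The semisimple anisotropic kernel of an isotropic group of type $E_8$ is trivial or of type $D_4,D_6,D_7,E_6$ or $E_7$.

**(F4) Buildings** [KP, Pr]. Let $L$ be a henselian discretely valued field with algebraically closed residue field of characteristic zero. An algebra of type $E_8$ over $L$ is split. Every point $y$ of the building of its automorphism group lies in the closed fundamental alcove of some Chevalley basis $h_i,e_\alpha$. The Moy–Prasad valuation
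$$\omega_y\Big(\sum a_ih_i+\sum b_\alpha e_\alpha\Big)=\min_{i,\alpha}\{\operatorname{val}a_i,\ \operatorname{val}b_\alpha+\alpha(y)\}$$
depends only on $y$, and is equivariant for automorphisms and Galois actions. A group of isometries of the building with bounded orbits has a fixed point. For a finite Galois extension $L'/L$, the building over $L$ is the Galois-fixed part of the building over $L'$ (Rousseau's tame descent).

### 6.2. Subalgebras

**Lemma 8.** *If $r_5(\mathfrak g)\ne0$, then $\mathfrak g$ has no nonzero nilpotent element, and every proper subalgebra has dimension less than 124.*

*Proof.* By Jacobson–Morozov, a nonzero nilpotent element makes $\operatorname{Aut}\mathfrak g$ isotropic. By (F3), its anisotropic kernel, and hence $\mathfrak g$, then splits over an extension of degree prime to 5. This forces $r_5(\mathfrak g)=0$. So all elements of $\mathfrak g$ are semisimple.

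Let $\mathfrak a$ be a proper subalgebra. The ideal $[\mathfrak a,\operatorname{rad}\mathfrak a]$ acts nilpotently in every representation, so it is zero. Thus $\mathfrak a$ is reductive. Its Cartan subalgebras are abelian and consist of semisimple elements, so its rank is at most 8.

A simple algebra of rank $r$ and Coxeter number $h$ has dimension $r(h+1)$. If $\dim\mathfrak a\ge124>8\cdot15$, then some simple factor of $\mathfrak a\otimes\bar k$ has $h\ge15$. Its type is $E_7$, $B_8$ or $C_8$. It is the only factor of rank at least 7, so it is defined over $k$.

By (F3), this factor splits over an extension $k'$ of degree prime to 5. Then $\mathfrak g\otimes k'$ has a nonzero nilpotent element, although $r_5(\mathfrak g\otimes k')\ne0$. This contradicts the first assertion. ∎

### 6.3. Orders

Let $O=F[[\pi]]$ and $K=F((\pi))$, and let $\mathfrak G$ be of type $E_8$ over $K$. An *order* is an $O$-lattice $\Lambda\subset\mathfrak G$ closed under the bracket. Let $\delta(\Lambda)$ be the valuation of the determinant of the Killing form in a basis of $\Lambda$. If $\Lambda\subset P$, then $\delta(\Lambda)\ge\delta(P)$, with equality only when $\Lambda=P$.

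The following table lists the nodes of the affine $E_8$ diagram. It gives the mark $m$ of each node, the type $\mathfrak l$ obtained by deleting it, and $248-\dim\mathfrak l$.

| $m$ | 1 | 2 | 2 | 3 | 3 | 4 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|---|---|---|
| $\mathfrak l$ | $E_8$ | $E_7A_1$ | $D_8$ | $E_6A_2$ | $A_8$ | $A_7A_1$ | $D_5A_3$ | $A_4A_4$ | $A_5A_2A_1$ |
| $248-\dim\mathfrak l$ | 0 | 112 | 128 | 162 | 168 | 182 | 188 | 200 | 202 |

**Lemma 9.** *For every order $\Lambda$ there are a column $(m,\mathfrak l)$ of the table, an order $P\supset\Lambda$, and an algebra $\mathfrak g'$ of type $E_8$ over $F$ such that:*

(a) *$\delta(P)=248-\dim\mathfrak l$;*

(b) *$\mathfrak G\otimes_KF((\pi^{1/m}))\cong\mathfrak g'\otimes_FF((\pi^{1/m}))$;*

(c) *$\mathfrak g'$ contains a semisimple $F$-subalgebra of type $\mathfrak l$.*

*If $m=1$, then $\mathfrak g'=P/\pi P$.*

*Proof.* Let $L$ be the maximal unramified extension of $K$, and let $L'=L(\pi^{1/31})$. Normalize $\operatorname{val}\pi=1$.

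*Step 1: a fixed point.* The stabilizer of $\Lambda\otimes O_{L'}$ in $\operatorname{Aut}(\mathfrak G\otimes L')$ is bounded. It is normalized by $\operatorname{Gal}(L'/K)$, which has finite orbits on the building over $L'$. By (F4), the two groups have a common fixed point $y$, and $y$ lies in the building over $L$. Choose a Chevalley basis over $L$ whose closed fundamental alcove contains $y$.

Let $x\in\Lambda$ and $z=\pi^{1/31}x$. Since $\mathbb Q\subset F$, the series $u=\exp(\operatorname{ad}z)$ converges over $F((\pi^{1/31}))$ to an element of this stabilizer. So $u$ preserves $\omega_y$. The convergent series $\operatorname{ad}z=\log u$ then shows that
$$\omega_y([z,w])\ge\omega_y(w)\qquad\text{for all }w.$$
Taking $w=h_i$ bounds the root coordinates of $z$. Taking $w=e_\alpha$ and looking at the $e_\alpha$-component bounds its Cartan coordinates. Nonzero integers are units, so these bounds give $\omega_y(z)\ge0$. Thus
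$$\omega_y(x)\ge-1/31\qquad(x\in\Lambda).\tag{5}$$

*Step 2: a fixed vertex.* The simple affine roots $\psi_0,\dots,\psi_8$ satisfy $\sum m_i\psi_i=1$, and their marks satisfy $\sum m_i=30$. Choose $i$ with $\psi_i(y)\ge1/30$. Let $v$ be the vertex where $\psi_j=0$ for all $j\ne i$, and put $m=m_i$. Then $\alpha(v)\in\frac1m\mathbb Z$ for every root $\alpha$.

The point $v$ is a vertex of the facet containing $y$. The Galois group preserves this facet. It also preserves the types of vertices, because the affine $E_8$ diagram has no symmetries. Hence it fixes $v$.

An affine root $\psi$ with $\psi(v)<0$ is a nonpositive integer combination of the $\psi_j$ in which $\psi_i$ occurs. So $\psi(y)\le-1/30$. The nonzero coordinates of $x\in\Lambda$ have integer valuations. Applying this observation to $\psi=\alpha+\operatorname{val}b_\alpha$, we see that (5) implies $\omega_v(x)\ge0$.

*Step 3: descent.* The $O_L$-order $\{\omega_v\ge0\}$ is Galois-stable, so it descends to an order $P\supset\Lambda$. Over $O_L$ it has the basis $h_i$, $\pi^{\lceil-\alpha(v)\rceil}e_\alpha$. Hence
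$$\delta(P)=\#\{\alpha:\alpha(v)\notin\mathbb Z\}.$$
The roots with $\alpha(v)\in\mathbb Z$ form the root system obtained by deleting the node $i$. This proves (a).

Next consider the $O_L[\pi^{1/m}]$-lattice with Chevalley basis $h_i$, $\pi^{-\alpha(v)}e_\alpha$. It equals
$$\sum_{j=0}^{m-1}\pi^{-j/m}\{x\in\mathfrak G\otimes L:\ \omega_v(x)\ge j/m\}.$$
It is therefore stable under $\operatorname{Gal}(L/K)$, and descends to an order $Q$ over $F[[\pi^{1/m}]]$. Its reduction $\mathfrak g'$ has type $E_8$. Whitehead's lemma $H^2(\mathfrak g',\mathfrak g')=0$ gives $Q\cong\mathfrak g'[[\pi^{1/m}]]$, which proves (b).

Over $\bar F$, the image of $P$ in $\mathfrak g'$ is spanned by the Cartan subalgebra and the root vectors with $\alpha(v)\in\mathbb Z$. This proves (c). If $m=1$, then $Q=P$. ∎

The subalgebra in (c) has rank 8. Hence any extension that splits it also splits $\mathfrak g'$.

### 6.4. The compatible brackets

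**Proposition 10.** *Let $\mathfrak g=(V,\mu)$ be of type $E_8$ over $k$, with $r_3(\mathfrak g)\ne0$ and $r_5(\mathfrak g)\ne0$. For every bracket $\nu$ compatible with $\mu=[\ ,\ ]$, there is an $N\in\operatorname{End}V$ such that*
$$\nu(u,w)=[Nu,w]+[u,Nw]-N[u,w],\qquad N\nu(u,w)=[Nu,Nw].\tag{6}$$
*Moreover, $N$ is either invertible or nilpotent.*

*Proof.* Let $\mathfrak G=(V\otimes k(t),\mu+t\nu)$. By Whitehead's lemma it becomes isomorphic to $\mathfrak g\otimes k((t))$ over $k((t))$. So it has type $E_8$.

For a closed point $x\in\mathbb P^1_k$, let $O_x\cong k(x)[[\pi]]$ be the completed local ring. Define orders $\Lambda_x=V\otimes O_x$ for $x\ne\infty$, and $\Lambda_\infty=t^{-1}V\otimes O_\infty$. Let $\Delta(t)$ be the Killing determinant of $\mu+t\nu$ in a basis of $V$. Then $\delta(\Lambda_x)=\operatorname{ord}_x\Delta$ for $x\ne\infty$, and $\delta(\Lambda_\infty)=496-\deg\Delta$.

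Apply Lemma 9 to each $\Lambda_x$, obtaining $m_x,\mathfrak l_x,P_x,\mathfrak g_x$. Then
$$\sum_x\deg(x)\,\delta(P_x)\le\sum_x\deg(x)\,\delta(\Lambda_x)=496.\tag{7}$$
Whenever $\delta(\Lambda_x)=0$, we have $P_x=\Lambda_x$ and $m_x=1$. This holds for almost all $x$. It holds at $x=0$, where $\mathfrak g_0=\mathfrak g$.

*Step 1. Let $q\in\{3,5\}$. If the points with $q\mid m_x$ have total degree at most 1, then*
$$r_q(\mathfrak g_x)=r_q(\mathfrak g)_{k(x)}\quad\text{for every }x.\tag{8}$$

By Lemma 9(b) and (F2), the residue of $r_q(\mathfrak G)$ at $x$ is killed by $m_x$. So it vanishes unless $q\mid m_x$. By (F2), $r_q(\mathfrak G)$ comes from a class $\rho\in H^3(k)$. Restricting to $k(x)((\pi^{1/m_x}))$ and using injectivity gives $\rho_{k(x)}=r_q(\mathfrak g_x)$. At $x=0$ this says $\rho=r_q(\mathfrak g)$, which proves (8).

*Step 2. No $m_x$ equals 5.*

Suppose $m_x=5$. Then $\delta(P_x)=200$, so $\deg x\le2$ by (7). Every point $x'$ with $3\mid m_{x'}$ has $\delta(P_{x'})\ge162$. Since
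$$200+2\cdot162>496,$$
such points have total degree at most 1. Thus (8) holds for $q=3$.

The subalgebra $\mathfrak l_x$ has type $A_4A_4$. Its two factors are defined over an extension of degree at most 2. By (F3), it splits over an extension of degree prime to 3, and so does $\mathfrak g_x$. Hence $r_3(\mathfrak g)_{k(x)}=r_3(\mathfrak g_x)=0$. As $\deg x\le2$, this gives $r_3(\mathfrak g)=0$, a contradiction.

*Step 3. Every $m_x$ equals 1.*

By Step 2, (8) holds for $q=5$. Suppose $m_x>1$. Then $\delta(P_x)\ge112$, so $\deg x\le4$. By the table and (F3), $\mathfrak l_x$ splits over an extension of degree prime to 5, and so does $\mathfrak g_x$. Hence $r_5(\mathfrak g)_{k(x)}=0$. As $\deg x\le4$, this gives $r_5(\mathfrak g)=0$, a contradiction.

*Step 4. Construction of $N$.*

The lattices $P_x$ define a vector bundle $\mathcal P$ of Lie algebras on $\mathbb P^1_k$. Its generic fibre is $\mathfrak G$ and its fibre at 0 is $\mathfrak g$. Write $\mathcal P\cong\bigoplus\mathcal O(a_i)$ as a vector bundle.

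Suppose some $a_i>0$. Then there is a global section $\sigma$ with $\sigma(\infty)=0$ and $\sigma(0)\ne0$. The coefficients of the characteristic polynomial of $\operatorname{ad}\sigma$ are regular on $\mathbb P^1$, hence constant. So $\sigma(0)$ is nilpotent, contrary to Lemma 8. Thus all $a_i\le0$.

By Step 3, the Killing form makes $\mathcal P$ self-dual. Therefore all $a_i=0$. Evaluation at 0 identifies $H^0(\mathcal P)$ with $\mathfrak g$, so $\mathcal P=\mathfrak g\otimes\mathcal O$ as a bundle of Lie algebras.

Since $\Lambda_x\subset P_x$, each $u\in V\subset\mathfrak G$ is a section of $\mathcal P$ that is regular on $\mathbb A^1$ and has at most a simple pole at $\infty$. Its value at 0 is $u$. So it equals $u+tNu$ for a linear operator $N$, and
$$(1+tN)\big([u,w]+t\nu(u,w)\big)=[u+tNu,\ w+tNw].$$
Comparing coefficients gives (6).

*Step 5. $N$ is invertible or nilpotent.*

Let $V=V_0\dotplus V_1$ be the Fitting decomposition, with $N$ nilpotent on $V_0$ and invertible on $V_1$. On bilinear maps $V\times V\to V$, let $N_1,N_2,N_3$ denote composition with $N$ in the first argument, the second argument and the value. These operators commute, and (6) gives
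$$(N_3-N_1)(N_3-N_2)\mu=0.$$
Both factors are invertible on maps $V_0\times V_0\to V_1$ and on maps $V_1\times V_1\to V_0$. So these components of $\mu$ vanish, and $V_0$ and $V_1$ are subalgebras. One of them has dimension at least 124. By Lemma 8 it is all of $V$. ∎

**Proof of Theorem B.** Let $\mu=\sum\nu_i$ with pairwise compatible $\nu_i$. Each $\nu_i$ is compatible with $\mu$. Let $N^{(i)}$ be the operator given by Proposition 10.

Summing the first equation of (6) over $i$ shows that $\sum N^{(i)}-1$ is a derivation of $\mathfrak g$. Derivations of a semisimple algebra are traceless, so
$$\sum_i\operatorname{tr}N^{(i)}=248.$$
Hence some $N^{(i)}$ is not nilpotent, and so it is invertible. By the second equation of (6), it is an isomorphism $(V,\nu_i)\to\mathfrak g$.

Thus every disassembling of $\mathfrak g$ has an end term isomorphic to $\mathfrak g$, and $\ell(\mathfrak g)=\infty$. The versal form satisfies the hypothesis by (F1). ∎
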